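\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ampli}{\mathcal{A}_{n,k,m}}
\newcommand{\amplio}{\mathcal{A}_{n,k,m}^{>0}}
\newcommand{\ampliwb}{\mathcal{A}_{n,k,m}^{\rm wcb}}
\newcommand{\matp}{{\rm Mat}_{n,k+m}^{>0}}

\title{The amplituhedron crossing and winding numbers\\ via the cyclic polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{BL}, Blot and Li proved the formulas predicted by Arkani-Hamed, Thomas and Trnka for the winding number ($m$ even) and the crossing number ($m$ odd) of a point of the tree amplituhedron $\ampli$. We give a short proof of both theorems, in the same generality. The two numbers are the degree and the number of zeros of a piecewise affine map on a cyclic polytope, and we compute them by sliding the last external vectors onto the $(k+m)$th. One determinant expansion handles all the positions in which the origin lies on a cell of lower dimension.
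\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The totally nonnegative Grassmannian $\Gr^{\geq0}_{k,n}$ consists of the $k$-planes in $\R^n$ whose Pl\"ucker coordinates are nonnegative. Its image under a positive linear map $\R^n\to\R^{k+m}$ is the amplituhedron, which Arkani-Hamed and Trnka \cite{AT} introduced as a geometric model for scattering amplitudes.

In \cite{ATT}, Arkani-Hamed, Thomas and Trnka proposed to recognize a point $Y$ of the amplituhedron by projecting the external vectors through $Y$ and looking at the resulting configuration in $\R^m$. They attached to it a number of sign flips, a winding number when $m$ is even, and a crossing number when $m$ is odd. The sign flips are studied in \cite{KW} for $m=1$ and in \cite{PSW} for $m=2$. The predicted values of the other two numbers were established by Blot and Li \cite{BL}, whose proof is the only earlier one we know for all $n,k,m$.

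For each of the two numbers, Blot and Li show constancy at fixed $n$, then compare $n$ with $n+1$, and finally compute at $n=k+m$. Most of their work goes into the constancy of the crossing number. This number is an unsigned count, so one must control what happens when the origin passes through a cell of small dimension. They do so with two families of quadratic identities, a sign flip theorem, a classification of the simplices around a cell, and an induction on intersections of cones.

The purpose of this paper is to give a simpler proof of these two theorems. It rests on three observations.
\begin{itemize}
\item Both numbers are read from one piecewise affine map $f$ on a cyclic polytope. The winding number is the degree of $f$, and the crossing number is its number of zeros.
\item An explicit deformation makes the last $n-k-m+1$ external vectors equal. At its end the zeros can be listed, for both parities of $m$ at once. No comparison of $n$ with $n+1$ is needed.
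\item For odd $m$, every zero of $f$ has index $\pm1$, whatever the dimension of the cell containing it. We prove this with one determinant in dimension $m+1$. It replaces the identities, the sign flip theorem, the classification and the induction.
\end{itemize}
Beyond linear algebra, we use Gale's evenness criterion, the basic properties of the Brouwer degree, and the density of positive matrices among nonnegative ones. No result of \cite{BL} is used. We do not treat the converse question of whether these numbers characterize the amplituhedron, which is answered for $m=2$ in \cite{BL}.

Several ideas come from earlier work. The plan of deforming to a configuration where one can count is that of \cite{BL}, and the case $n=k+m$ is already considered in \cite{ATT}. Viewing crossings from one dimension higher is suggested in \cite[Section~4]{ATT}. Our determinant expansion adapts the classical argument that complementary cones with coherent orientations do not overlap \cite{STW}. Sets of nonconsecutive indices are the usual way to describe internal simplices of cyclic polytopes \cite{OT,Wil}. Counting the simplices whose images contain the origin, and reading the signed count as a degree, also occurs in the study of sparse polynomial systems \cite{BSS,Bih}.

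\subsection{The amplituhedron}

Fix integers $k\geq0$, $m\geq1$ and $n\geq k+m$, and put
\[
N=k+m,\qquad r=\lceil m/2\rceil,\qquad [n]=\{1,\dots,n\}.
\]
Subsets of $[n]$ are listed in increasing order. We call a matrix \emph{positive} if all its maximal minors are positive, and we write $\matp$ for the set of positive $n\times N$ matrices. If $C$ has $k$ rows, then $C_i$ is its $i$th column, $C_J$ is its submatrix with columns in $J$, and $p_J(C)=\det C_J$ when $|J|=k$.

\begin{defn}[Amplituhedron]
Let $\cZ\in\matp$ have rows $\cZ_1,\dots,\cZ_n$. The \emph{amplituhedron} $\ampli\subset\Gr_{k,N}$ is the set of row spans $Y$ of the matrices $C\cZ$, where $C$ is a $k\times n$ matrix of rank $k$ with all $p_J(C)\geq0$. The points obtained from positive $C$ form the subset $\amplio$.
\end{defn}

We always represent $Y$ by the matrix $C\cZ$. For a list $I=(i_1,\dots,i_m)$, the \emph{twistor coordinate} $\langle Y,I\rangle$ is the determinant whose rows are those of $Y$ followed by $\cZ_{i_1},\dots,\cZ_{i_m}$.

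\subsection{Coarse boundary and projection}

A \emph{pair} is a set $\{i,i+1\}\subset[n]$, and a set is \emph{paired} if it is a disjoint union of pairs. The \emph{boundary lists} are the following lists of $m$ distinct indices, in which $J$ is paired:
\[
J\ \text{ and }\ (J,n,1)\quad\text{for $m$ even},\qquad\qquad
(1,J)\ \text{ and }\ (J,n)\quad\text{for $m$ odd}.
\]
As in \cite{BL}, we write $\ampliwb$ (``without coarse boundary'') for the set of $Y\in\ampli$ such that $\langle Y,I\rangle\neq0$ for every boundary list $I$.

Let $Z_i$ be the image of $\cZ_i$ in $V_Y=\R^N/Y$. We identify $V_Y$ with $\R^m$ in such a way that
\[
\det(Z_{i_1},\dots,Z_{i_m})=\langle Y,i_1,\dots,i_m\rangle .
\]
This orients $V_Y$. Along a path of matrices $Y$, the identification can be chosen continuously. We write $S(I)$ for the convex hull of the $Z_i$ with $i\in I$.

\subsection{The winding number}

Let $m$ be even and $Y\in\ampliwb$. The simplices $S(I)$, for $I$ a boundary list, miss the origin. Oriented by the order of their lists, they add up to a cycle $P(Y,\cZ)$.

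\begin{defn}[Winding number]
The \emph{winding number} $w_{n,k,m}(Y,\cZ)$ is the degree of the radial projection of the cycle $P(Y,\cZ)$ to the unit sphere $S^{m-1}\subset V_Y$.
\end{defn}

\begin{thm}[{\cite[Theorem~1]{BL}}]\label{thm:winding}
Let $m$ be even. For all $\cZ\in\matp$ and $Y\in\ampliwb$,
\[
w_{n,k,m}(Y,\cZ)=\binom{\lfloor\frac{k+m-1}{2}\rfloor}{\frac m2}.
\]
\end{thm}

\subsection{The crossing number}

Let $m=2r-1$ be odd. Let $F$ be a nonempty subset of a paired set of size $m+1$. If the points $Z_i$, $i\in F$, are affinely independent, the relative interior of $S(F)$ is the \emph{cell} with label $F$. As in \cite{BL}, cells are distinguished by their labels.

\begin{defn}[Crossing number]
The \emph{crossing number} $c_{n,k,m}(Y,\cZ)$ counts the cells, of all dimensions, that contain the origin of $V_Y$.
\end{defn}

\begin{thm}[{\cite[Theorem~2]{BL}}]\label{thm:crossing}
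Let $m$ be odd. For all $\cZ\in\matp$ and $Y\in\amplio$,
\[
c_{n,k,m}(Y,\cZ)=
\begin{cases}
\frac{2k+m-1}{m+1}\dbinom{\frac{k+m-2}{2}}{\frac{m-1}{2}} & \text{if $k$ is odd},\\[3ex]
2\dbinom{\frac{k+m-1}{2}}{\frac{m+1}{2}} & \text{if $k$ is even}.
\end{cases}
\]
\end{thm}

No genericity of $Y$ is assumed in either theorem.

\subsection{Organization of the paper}

Section~\ref{sec:winding} introduces the map $f$ and its deformation, for both parities of $m$, and deduces Theorem~\ref{thm:winding}. Section~\ref{sec:crossing} computes the index of a zero of $f$ for odd $m$, and deduces Theorem~\ref{thm:crossing} from the same deformation.

\section{The winding number}\label{sec:winding}

Until Section~\ref{subsec:proof-winding}, the parity of $m$ is arbitrary.

\subsection{Preliminaries}

We start with the strict boundary inequalities, which are well known \cite{ATT}.

\begin{lem}\label{lem:boundary}
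Let $C$ and $\cZ$ be positive and $Y=C\cZ$. Then $\langle Y,I\rangle\neq0$ for every boundary list $I$, and $\langle Y,I\rangle>0$ if $I$ is paired and increasing.
\end{lem}

\begin{proof}
By the Cauchy--Binet formula,
\[
\langle Y,I\rangle=\sum_{K}p_K(C)\det(\cZ_K,\cZ_I),
\]
where $K$ runs over the $k$-subsets of $[n]$ disjoint from $I$. The sum is nonempty since $n\geq k+m$. Each term has the sign of the permutation that sorts $(K,I)$. Moving an index past a pair is an even permutation, and an unpaired $1$ (resp.\ $n$) in $I$ is smaller (resp.\ larger) than all of $K$. So this sign does not depend on $K$, and it is positive if $I$ is paired and increasing.
\end{proof}

Suppose that $k=0$. Any $m$ of the vectors $Z_i=\cZ_i$ are independent, and by Cramer's rule the relation among any $m+1$ of them has alternating signs. By Carath\'eodory's theorem their convex hull misses the origin, so the winding and crossing numbers vanish, as the theorems assert. \emph{From now on $k\geq1$}, and hence $n\geq m+1$.

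\paragraph{The cyclic polytope.}
Let $Q\subset\R^m$ be the convex hull of the points $v_i=(i,i^2,\dots,i^m)$, $i\in[n]$, and let $\Delta_I$ be the convex hull of the $v_i$ with $i\in I$. Let $\cT$ be the family of the following $(m+1)$-subsets of $[n]$:
\begin{itemize}
\item for $m$ odd, the unions of $r$ disjoint pairs;
\item for $m$ even, the unions of $\{1\}$ and $r$ disjoint pairs not containing $1$.
\end{itemize}
We use two classical forms of Gale's evenness criterion; see \cite[Theorem~0.7]{Zie} and \cite{ER}. The facets of $Q$ are the $\Delta_I$ with $I$ a boundary list. The $\Delta_I$ with $I\in\cT$ triangulate $Q$: they are the projections of the lower facets of the cyclic polytope in $\R^{m+1}$.

Define
\[
f:Q\to\R^m,\qquad f(v_i)=Z_i,\qquad f\text{ affine on $\Delta_I$ for each }I\in\cT.
\]
Vandermonde determinants are positive, so the Jacobian of $f$ on $\Delta_I$ is a positive multiple of
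\[
\delta_I=\det\begin{pmatrix}1\\ Z_i\end{pmatrix}_{i\in I}.
\]
If $Y\in\ampliwb$, then $f$ has no zero on $\partial Q$. By Lemma~\ref{lem:boundary}, this applies when $C$ is positive.

\paragraph{The degree.}
Let $U\subset Q$ be a convex body and $y\notin f(\partial U)$. The Brouwer degree $\deg(f,U,y)$ is the winding number of $f|_{\partial U}$ around $y$; see \cite[Chapter~1]{Dei}. It does not change when $f$ and $y$ vary continuously with $y\notin f(\partial U)$. If $y$ has finitely many preimages in $U$, it is the sum of their \emph{indices}, that is, of the degrees on small balls around them. At a point near which $f$ is affine and invertible, the index is the sign of the Jacobian.

\subsection{Collapsing to $n=k+m$}\label{subsec:collapse}

Let $C$ and $\cZ$ be positive. We keep $C$ fixed and define, for $s\in[0,1]$,
\[
\cZ_i(s)=\cZ_i\quad(i\leq N),\qquad\qquad
\cZ_i(s)=s\,\cZ_i+(1-s)\,\cZ_{i-1}(s)\quad(i>N).
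\]
Thus $\cZ(1)=\cZ$, while $\cZ_i(0)=\cZ_N$ for all $i\geq N$. Multiplying a row by a positive number and adding to it a nonnegative multiple of the preceding row preserves positivity. Hence $\cZ(s)$ is positive for $s>0$. At $s=0$ we have
\[
C\cZ(0)=D\begin{pmatrix}\cZ_1\\ \vdots\\ \cZ_N\end{pmatrix},
\qquad D=(C_1,\dots,C_{N-1},\,C_N+\dots+C_n),
\]
and $D$ is positive by multilinearity. So $Y(s)=C\cZ(s)$ has rank $k$ for every $s\in[0,1]$. The data $(Y(s),\cZ(s))$ therefore give a continuous family of maps $f_s:Q\to\R^m$ with $f_1=f$.

\begin{prop}\label{prop:collapsed}
Let $I\in\cT$. The map $f_0$ has a zero in $\Delta_I$ if and only if $I\subset[N]$ and the elements of $I$ alternate in parity. In that case $\delta_I\neq0$ and the zero is interior to $\Delta_I$. The number of zeros of $f_0$ is
\[
\binom{\lfloor\frac{N-1}2\rfloor}{r}\quad\text{for $m$ even},\qquad\qquad
\binom{\lfloor\frac N2\rfloor}{r}+\binom{\lfloor\frac{N-1}2\rfloor}{r}\quad\text{for $m$ odd}.
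\]
\end{prop}

\begin{proof}
We work at $s=0$, where $Z_i=Z_N$ for $i\geq N$. As $\cZ_1,\dots,\cZ_N$ is a basis, the linear relations among $Z_1,\dots,Z_N$ are the vectors of the row span of $D$. Any $k$ columns of $D$ are independent, so a nonzero relation has at most $k-1$ zero entries. In other words, any $m$ of $Z_1,\dots,Z_N$ are independent.

A zero in $\Delta_I$ gives a nontrivial relation $\sum_{i\in I}\xi_iZ_i=0$ with $\xi_i\geq0$. By the above, all $m+1$ coefficients are positive and at most one element of $I$ is $\geq N$. Since $I$ ends with a pair, $I\subset[N]$.

Now let $I\subset[N]$ and $K=[N]\setminus I$, so that $|K|=k-1$. Up to scale, the only relation supported on $I$ has coefficients $\det(D_i,D_K)$. For $i\in I$ this coefficient has sign $(-1)^{\#\{j\in K\,:\,j<i\}}$. These signs all agree exactly when successive elements of $I$ have opposite parities. The coefficients then have nonzero sum, so $\delta_I\neq0$ and $\Delta_I$ contains exactly one zero.

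It remains to count. The parities alternate when the $r$ pairs of $I$ are all taken from $\{2,3\},\{4,5\},\dots$, or, for odd $m$ only, all taken from $\{1,2\},\{3,4\},\dots$. Inside $[N]$ there are $\lfloor\frac{N-1}2\rfloor$ pairs of the first kind and $\lfloor\frac N2\rfloor$ of the second.
\end{proof}

\subsection{Proving Theorem~\ref{thm:winding}}\label{subsec:proof-winding}

Let $m=2r$. If $I$ is a boundary list and $i\notin I$, the permutation that sorts $(i,I)$ is even. By the Vandermonde formula, the order of $I$ therefore gives $\Delta_I$ its orientation as a part of $\partial Q$. So $P(Y,\cZ)$ is the image under $f$ of the oriented boundary of $Q$, and
\[
w_{n,k,m}(Y,\cZ)=\deg(f,Q,0).
\]

This degree is unchanged by a small perturbation of $C$, so we may assume that $C$ is positive. (For example, multiply $C$ on the right by $(q^{(i-j)^2})_{i,j\in[n]}$. For $0<q<1$ all minors of this matrix are positive \cite{GK}, and it tends to the identity as $q\to0$.) No $f_s$ vanishes on $\partial Q$, by Lemma~\ref{lem:boundary} for $s>0$ and by Proposition~\ref{prop:collapsed} for $s=0$. Hence $w_{n,k,m}(Y,\cZ)=\deg(f_0,Q,0)$.

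Consider a zero of $f_0$, with barycentric coordinates $\xi_i>0$ in $\Delta_I$, where $I=(1,J)$ and $J$ is paired. Replacing the first column of $\delta_I$ by $\sum_i\xi_i(1,Z_i)=(1,0)$ gives
\[
\xi_1\delta_I=\det(Z_j)_{j\in J}.
\]
The right side is a limit, as $s\to0$, of twistor coordinates that are positive by Lemma~\ref{lem:boundary}. Since $\delta_I\neq0$, we get $\delta_I>0$. Every zero of $f_0$ thus has index $+1$, and the degree is the number of zeros, namely $\binom{\lfloor(N-1)/2\rfloor}{r}$. \qed

\section{The crossing number}\label{sec:crossing}

In this section $m=2r-1$, the matrices $C$ and $\cZ$ are positive, and $Y=C\cZ$. The members of $\cT$ are the paired sets of size $2r$.

\subsection{A lift to dimension $m+1$}

\begin{lem}\label{lem:lift}
There are real numbers $h_1,\dots,h_n$ such that the vectors $W_i=(h_i,Z_i)\in\R^{m+1}$ satisfy $\det(W_i)_{i\in I}>0$ for every $I\in\cT$.
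\end{lem}

\begin{proof}
Put $u=\sum_i(-\tau)^{i-1}C_i\in\R^k$, and let $K$ be a $(k-1)$-subset of $[n]$. As a polynomial in $\tau$, the determinant $\det(u,C_K)$ has lowest term $\tau^{i-1}p_{K\cup\{i\}}(C)$, where $i$ is the least index not in $K$. Fix $\tau>0$ so small that all these determinants are positive. After multiplying $C$ on the left by a matrix of positive determinant, we may assume that $u$ is the first standard basis vector. Then $\det(u,C_K)=p_K(C')$, where $C'$ consists of the last $k-1$ rows of $C$. So $C'$ is positive.

Let $Y'=C'\cZ$, a hyperplane of $Y$. Lemma~\ref{lem:boundary}, applied with $(k-1,m+1)$ in place of $(k,m)$, gives $\langle Y',I\rangle>0$ for all $I\in\cT$. Take a linear form $h$ on $\R^N$ that vanishes on $Y'$ but not on $Y$, and set $h_i=h(\cZ_i)$. The form $h$ and the projection to $V_Y$ identify $\R^N/Y'$ with $\R\times\R^m$. Hence $\det(W_i)_{i\in I}$ is a fixed nonzero multiple of $\langle Y',I\rangle$, and we replace $h$ by $-h$ if necessary.
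\end{proof}

\subsection{The index of a zero}

\begin{defn}[Simple zero]
A zero $x$ of $f$ in the interior of $Q$ is \emph{simple}, with sign $\sigma\in\{\pm1\}$, if $\sigma\delta_I>0$ for every $I\in\cT$ with $x\in\Delta_I$, and the index of $x$ is $\sigma$.
\end{defn}

The first condition makes $f$ injective on each simplex containing $x$, so $x$ is an isolated zero and its index is defined.

\begin{prop}\label{prop:simple}
Every zero of $f$ is simple.
\end{prop}

\begin{proof}
Let $x$ be a zero. It is interior to $Q$ by Lemma~\ref{lem:boundary}. Let $\Delta_F$ be the face of the triangulation containing $x$ in its relative interior, and write $x=\sum_{i\in F}\xi_iv_i$ with $\xi_i>0$ and $\sum\xi_i=1$. The simplices containing $x$ are the $\Delta_I$ with $F\subset I\in\cT$.

\paragraph{Step 1: the Jacobians have one sign.}
With $W_i$ as in Lemma~\ref{lem:lift} and $\eta=\sum\xi_ih_i$, we have
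\begin{equation}\label{eq:axis}
\sum_{i\in F}\xi_iW_i=(\eta,0),\qquad\qquad\sum_{i\in F}\xi_i(1,Z_i)=(1,0).
\end{equation}
Let $F\subset I\in\cT$ and fix $j\in F$. In the determinants $\det(W_i)_{i\in I}$ and $\delta_I$, replace the column of index $j$ by the corresponding sum in Eq.~\eqref{eq:axis}. This multiplies both by $\xi_j$, and expanding along that column gives
\[
0<\det(W_i)_{i\in I}=\eta\,\delta_I .
\]
So $\eta\neq0$, and all these $\delta_I$ have the sign $\sigma$ of $\eta$.

\paragraph{Step 2: $F$ meets every pair.}
Let $t_1=\min F$, and let $t_{a+1}$ be the least element of $F$ that is $\geq t_a+2$, as long as there is one. This produces $t_1,\dots,t_b$, and the polynomial
\[
\phi(t)=\prod_{a=1}^b(t-t_a)(t-t_a-1)
\]
vanishes on $F$ and is nonnegative on the integers. If $b<r$, then $\deg\phi\leq m$, so $\phi(i)=\ell(v_i)$ for a nonconstant affine function $\ell$ on $\R^m$. Then $\ell\geq0$ on $Q$ and $\ell(x)=0$, which is impossible at an interior point. Hence $b\geq r$.

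A pair contains at most one $t_a$. Therefore $b=r$, and the pairs of any $I\in\cT$ containing $F$ are
\[
\{t_a,t_a+\epsilon_a\},\qquad 1\leq a\leq r,
\]
for some signs $\epsilon_a=\pm1$.

\paragraph{Step 3: the images do not overlap.}
Let $I\neq I'$ in $\cT$ contain $F$, with signs $(\epsilon_a)$ and $(\epsilon'_a)$. We claim that $f(\Delta_I)$ and $f(\Delta_{I'})$ have disjoint interiors. Otherwise $\sum_{I}\lambda_iZ_i=\sum_{I'}\mu_iZ_i$ with all $\lambda_i,\mu_i>0$. The two corresponding combinations of the $W_i$ differ by a multiple of $(\eta,0)$. By Eq.~\eqref{eq:axis}, we can add a nonnegative multiple of $\xi$ to either $\lambda$ or $\mu$ and obtain
\begin{equation}\label{eq:overlap}
\sum_{i\in I}\lambda_iW_i=\sum_{i\in I'}\mu_iW_i,\qquad\lambda_i,\mu_i>0.
\end{equation}
Set
\[
X_a=\begin{cases}
W_{t_a+\epsilon_a}&\text{if }\epsilon'_a=\epsilon_a,\\
\lambda_{t_a+\epsilon_a}W_{t_a+\epsilon_a}-\mu_{t_a-\epsilon_a}W_{t_a-\epsilon_a}&\text{if }\epsilon'_a=-\epsilon_a.
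\end{cases}
\]
Then Eq.~\eqref{eq:overlap} is a linear relation among the $2r$ vectors $W_{t_a},X_a$. It is nontrivial, because the second case occurs for some $a$ and that $X_a$ has coefficient $1$. Thus
\begin{equation}\label{eq:det}
\bigwedge_{a=1}^r\big(\epsilon_a\,W_{t_a}\wedge X_a\big)=0\qquad\text{in }\textstyle\bigwedge^{2r}\R^{2r}=\R.
\end{equation}

On the other hand, let $\omega_i=W_i\wedge W_{i+1}$. These $2$-vectors commute. A product of $r$ of them is zero if two of the pairs $\{i,i+1\}$ meet, and is positive otherwise by Lemma~\ref{lem:lift}. Now $\epsilon\,W_t\wedge W_{t+\epsilon}$ equals $\omega_t$ for $\epsilon=1$ and $\omega_{t-1}$ for $\epsilon=-1$. So the $a$th factor in Eq.~\eqref{eq:det} is a nonnegative combination of the $\omega_i$, in which the $a$th pair of $I$ has a positive coefficient. When the product is expanded, every term is nonnegative and the term given by the pairs of $I$ is positive. This contradicts Eq.~\eqref{eq:det}.

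\paragraph{Step 4: the index.}
Let $U\subset Q$ be a closed ball centered at $x$ that meets only the simplices containing $x$. By Step~1, $f$ is injective on each of them, so $x$ is the only zero in $U$. For the same reason, there are points $y\in f(U)$ arbitrarily close to $0$ that avoid the images of all faces of dimension less than $m$. By Step~3, such a point has exactly one preimage in $U$, and the Jacobian there has sign $\sigma$. Hence $\deg(f,U,0)=\deg(f,U,y)=\sigma$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:crossing}}

A cell with label $F$ that contains the origin gives exactly one zero of $f$ in the relative interior of $\Delta_F$. Conversely, let a zero lie in the relative interior of a face $\Delta_F$. By Proposition~\ref{prop:simple} the $Z_i$, $i\in F$, are affinely independent, so $F$ labels a cell containing the origin. Therefore
\[
c_{n,k,m}(Y,\cZ)=\#f^{-1}(0).
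\]

Consider the family $f_s$ of Section~\ref{subsec:collapse}. All zeros of $f_s$ are simple, by Proposition~\ref{prop:simple} for $s>0$ and by Proposition~\ref{prop:collapsed} for $s=0$. In particular there are finitely many of them. We show that their number is locally constant in $s$.

Fix $s_0\in[0,1]$, and let $x_1,\dots,x_c$ be the zeros of $f_{s_0}$, with signs $\sigma_1,\dots,\sigma_c$. Choose disjoint closed balls $U_j\subset Q$ centered at the $x_j$, each meeting only the simplices that contain its center. For $s$ close to $s_0$:
\begin{itemize}
\item $f_s$ has no zero outside the interiors of the $U_j$, by compactness;
\item $\deg(f_s,U_j,0)=\sigma_j$, by homotopy invariance;
\item the Jacobian of $f_s$ has sign $\sigma_j$ on every simplex meeting $U_j$, by continuity.
\end{itemize}
The zeros of $f_s$ are simple, so those in $U_j$ all have index $\sigma_j$. Their indices add up to $\sigma_j$, so $U_j$ contains exactly one of them. Hence $f_s$ has $c$ zeros.

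It follows that $f=f_1$ and $f_0$ have the same number of zeros, and Proposition~\ref{prop:collapsed} gives
\[
c_{n,k,m}(Y,\cZ)=\binom{\lfloor\frac N2\rfloor}{r}+\binom{\lfloor\frac{N-1}2\rfloor}{r}.
\]
If $k$ is even, then $N$ is odd and both terms equal $\binom{(N-1)/2}{r}$. If $k$ is odd, then $N$ is even and the sum is $\frac{N-r}{r}\binom{N/2-1}{r-1}$, where $\frac{N-r}{r}=\frac{2k+m-1}{m+1}$. These are the two values in Theorem~\ref{thm:crossing}. \qed

\end{document}
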